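\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\poly}{poly}
\numberwithin{equation}{section}

\title{Almost Linear Time Low Rank Approximation of\\ Transcendental Functions of Matrix Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
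Given $U,V^\top\in\R^{n\times r}$ and a scalar function $f$, we want a relative error rank $k$ approximation of the entrywise transformed matrix $f(UV)$. Sarl\'os, Song, Woodruff and Zhang asked which $f$ admit a fast algorithm, and gave lower bounds suggesting that little is possible beyond low degree polynomials and positive semidefinite kernels. We show that \emph{every transcendental analytic function} admits one. If the entries of $UV$ lie in a fixed compact interval on which $f$ is analytic, and $r,k=O(\log n)$, a $(1+\epsilon)$-approximation can be found to precision $1/\poly(n)$ in time $n^{1+o(1)}\poly(1/\epsilon)$. No symmetry or positivity is needed. Under a quantitative transcendence condition, which we verify for $\exp$, $\log$, $\sin$, $\tanh$, softplus, SiLU and GELU, both $r$ and $k$ may be as large as $\exp((\log n)^{c})$. Neither analyticity nor transcendence can be dropped: under the Orthogonal Vectors Hypothesis, a piecewise analytic function with a breakpoint needs $n^{2-o(1)}$ time, and so does $\sqrt x$ on $[1,2]$. The algorithm rests on a new approximation theorem: on a transcendental graph, a polynomial that checks a proposed value of $f(x)$ can have far lower degree than a polynomial that computes it.
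\end{abstract}

\section{Introduction}

Low rank approximation (LRA) replaces a large matrix by a product of two thin ones, which is cheaper to store and to apply. Many matrices in machine learning have the form $A=f(UV)$, where $U,V^\top\in\R^{n\times r}$ and $f$ acts on each entry. Examples are unnormalized attention matrices, the activations of a neural network layer, and kernel matrices between two point sets. The input has size $O(nr)$ and a rank $k$ approximation has size $O(nk)$, so one hopes to avoid evaluating all $n^2$ entries.

For relative error this is difficult, because a single unread entry can be much larger than the optimal error. If $A$ is positive semidefinite (PSD), the diagonal reveals where such entries can be, and $n\cdot\poly(r,k,1/\epsilon,\log n)$ time suffices \cite{MW,BCW}. If $f$ is very close to a polynomial of low degree, then $A$ has an explicit approximate factorization \cite{ACSS,AS}. This \emph{polynomial method} needs degree $\Omega(\log n)$ in general to reach precision $1/\poly(n)$ for an analytic $f$. Its cost then exceeds $n^2$ once $r$ is a large multiple of $\log n$.

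Sarl\'os, Song, Woodruff and Zhang \cite{SSWZ} proved the first conditional lower bounds for this problem, for functions such as $|x|$ and $\log(1+|x|)$. They asked for which $f$ fast LRA is possible, especially in the absence of kernel structure. Their results leave open the standard smooth transformations, such as $\tanh$.

\begin{table}[t]
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
\multicolumn{4}{|c|}{\textbf{Upper Bounds}}\\\hline
Source & Time & Function & Restrictions\\\hline
\cite{MW,BCW} & $\tilde O(n)\poly(r,k)$ & PSD kernel & $U=V^\top$\\
\cite{SSWZ} & $n\poly(r^p,k)$ & $x^p$ & \\
via \cite{AS} & $n^{1+o(1)}$ & $e^x$ on $[-B,B]$ & $r=O(\log n)$, $B=o(\log n)$\\
\textbf{Theorem \ref{thm:main}} & $n^{1+o(1)}$ & any transcendental analytic & $r,k=O(\log n)$\\
\textbf{Theorem \ref{thm:main}} & $n^{1+o(1)}$ & analytic of finite type & $r,k\le\exp((\log n)^c)$\\
\textbf{Theorem \ref{thm:exp}} & $n^{1+o(1)}$ & $e^x$ on $[-B,B]$ & $(B+\log k)\log r=o(\log n)$\\\hline
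\multicolumn{4}{|c|}{\textbf{Conditional Lower Bounds}}\\\hline
\cite{SSWZ} & $n^{2-o(1)}$ & $|x|^p+O(|x|^{p+1})$, $p$ odd & $r,k=n^{o(1)}$\\
\textbf{Corollary \ref{cor:hard}} & $n^{2-o(1)}$ & any breakpoint; even roots & $r,k\le\exp((\log\log n)^4)$\\\hline
\end{tabular}
\caption{Relative error LRA of $f(UV)$, for constant $\epsilon$ and precision $1/\poly(n)$.}
\label{tab}
\end{table}

\subsection{Our Contributions}

Our main result (Theorem \ref{thm:main}) is an almost linear time algorithm for every transcendental analytic $f$ on a compact interval. For $f$ of \emph{finite type}, a class containing the standard transcendental activations and kernels, it reaches error $(1+\epsilon)\OPT+\eta$ in time
\[
n\cdot\epsilon^{-O(1)}\cdot(r+k)^{O(\log^{1-c}(n/\eta))},\qquad c=c(f)>0.
\]
For the exponential we give a separate, explicit construction with a wider range of parameters (Theorem \ref{thm:exp}).

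Together with our lower bounds, this gives two dichotomies (Corollary \ref{cor:dich}). A continuous piecewise analytic function with a piece of finite type is easy exactly when it is analytic. For a non-Liouville $\alpha>0$, the function $x^\alpha$ on $[1,2]$ is hard exactly when $\alpha$ is a rational number with even denominator. Thus $x^{1/2}$ needs essentially quadratic time, while $x^{1/3}$, $x^{\sqrt2}$ and $\log x$ take almost linear time. Table \ref{tab} summarizes the results.

The idea is to check entries instead of computing them. Given a candidate $L$ of rank $k$, both $UV$ and $L$ have low rank, so any low degree polynomial $S(x,y)$ can be summed quickly over the pairs $((UV)_{ij},L_{ij})$. If $S(x,y)$ behaves like $(y-f(x))^2$, these sums locate the rows on which $L$ is wrong, and adaptive sampling \cite{FKV,DRVW} repairs them. A bivariate polynomial of degree $d$ has about $d^2/2$ coefficients, so one may hope for accuracy far better than $e^{-O(d)}$. On an algebraic graph the extra freedom goes into multiples of its equation, which cannot tell $\sqrt x$ from $-\sqrt x$. Our main technical result (Theorem \ref{thm:sep}) shows that transcendental graphs have no such obstruction.

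The results have limits. The running time depends on the precision $\eta$, and the constants in the general theorem are not practical. We also do not classify all algebraic functions: for example, $x^{-1/2}$ on $[1,2]$ remains open.

\subsection{Related Work on Transformers and Approximation Theory}

Random features \cite{Performer}, polynomial sketches \cite{HAS} and coresets \cite{WildCat} produce low rank surrogates for attention and other transformed products. Their guarantees are not relative to the best rank $k$ approximation. The complexity of computing attention to high accuracy is studied in \cite{AS,GHSXY}. Our guarantee adapts to the input: within the stated ranges, whenever $\exp(UV)$ has an accurate rank $k$ linearization, we find one that is nearly as accurate.

Auxiliary polynomials on transcendental graphs are classical; see \cite{BP}, and \cite{CP} for transcendence measures. The first and last steps of our proof of Theorem \ref{thm:sep} use the zero counting idea behind Sadullaev's algebraicity criterion \cite{Sad}. The theorem itself is a quantitative statement about the projective hull of an analytic arc, a notion studied in \cite{HL,HLW}. Its new ingredient is an argument showing that Brownian motion on an analytic disc follows a single root of an auxiliary polynomial.

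\section{Preliminaries}

Let $I$ be a compact interval containing all entries of $UV$, and let $A=f(UV)\in\R^{n\times n}$. For matrices, $\|\cdot\|$ is the Frobenius norm. We write $[A]_k$ for a best rank $k$ approximation and $\OPT=\|A-[A]_k\|$. For $\epsilon,\eta\in(0,1/2)$, the \emph{$(\epsilon,\eta)$-LRA problem} asks for a matrix $L$ of rank at most $k$, in factored form, such that with probability $0.9$
\[
\|A-L\|\le(1+\epsilon)\OPT+\eta .
\]
We put $\ell=\log(n/\eta)$ and assume $n$ is large. Squared distances are inner products in dimension $r+2$, so kernels $f(\|u-v\|_2^2)$ are included.

We count arithmetic operations, comparisons and evaluations of $f$, and treat small SVDs as exact. As in the polynomial method, the algorithm uses one precomputed polynomial. It has $O(\ell^2)$ coefficients and does not depend on the entries of $U$ and $V$.

A function is \emph{analytic on $I$} if it extends holomorphically to a neighborhood of $I$. It is \emph{transcendental} if $P(x,f(x))\not\equiv0$ for every nonzero $P\in\C[x,y]$. Write $\|P\|_1$ for the sum of the absolute values of the coefficients. For transcendental $f$, let $\Phi(d)$ be the least number $\Phi\ge d^2$ such that
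\[
\max_{x\in I}|P(x,f(x))|\ge e^{-\Phi}\|P\|_1\qquad\text{whenever }\deg P\le d .
\]
It is finite by compactness. We say that $f$ has \emph{finite type} if $\Phi(d)=O(d^t)$ for some $t$. This property is preserved by affine changes of $x$, by rescaling $f$, and by adding a linear function.

\begin{proposition}\label{prop:type}
Let $f$ be transcendental and analytic on an interval containing $0$ and $I$. Suppose that near $0$ it is a coordinate of the solution of $z'=F(z)$, where the polynomial map $F$ and the initial value $z(0)$ are rational. Then $f$ has finite type. So does $x^\alpha$ on $[1,2]$, for every irrational $\alpha$ that is not a Liouville number.
\end{proposition}

Up to the changes just listed, this covers $\exp$, $\log$, $\sin$, $\arctan$, $\tanh$, the sigmoid, softplus, SiLU, $\operatorname{erf}$, GELU and $e^{-\sqrt x}$, on any compact interval where they are analytic.

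\begin{assumption}[Orthogonal Vectors Hypothesis]\label{ass:ov}
For every $\delta>0$ there is a $c$ such that no randomized $O(n^{2-\delta})$ time algorithm decides whether two sets of $n$ vectors in $\{0,1\}^{c\log n}$ contain an orthogonal pair.
\end{assumption}

\begin{remark}
The Strong Exponential Time Hypothesis was announced to be false in October 2026, but Assumption \ref{ass:ov} remains open; see \cite{Chu}. Our algorithms are unconditional.
\end{remark}

We use two results from complex analysis. For a nonempty bounded open set $\cT\subset\C^2$, its \emph{extremal function} $W_\cT$ is the supremum of all plurisubharmonic $u$ with $u\le0$ on $\cT$ and $u(w)\le\log^+|w|+O(1)$. The function $W_\cT$ is itself of this kind, and it is nonnegative \cite{Kli}. Let $\Delta$ be the unit disc.

\begin{fact}[Disc formula \cite{LS}]\label{fact:disc}
If $\cT$ is connected, then $W_\cT(w)$ is the infimum of $-\log|\Theta(0)|$ over the following triples $(X,Y,\Theta)$. The functions $X,Y$ are meromorphic near $\overline\Delta$, with $(X,Y)(0)=w$ and $(X,Y)(\partial\Delta)\subset\cT$. The function $\Theta$ is a finite Blaschke product such that $\Theta X$ and $\Theta Y$ are holomorphic on $\Delta$.
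\end{fact}

\begin{fact}[{\cite[Theorem 4.4.2]{Hor}}]\label{fact:hor}
Let $\varphi$ be plurisubharmonic on $\C^2$, and let $\alpha$ be a $\bar\partial$-closed $(0,1)$-form with $\int|\alpha|^2e^{-\varphi}<\infty$. Then $\bar\partial u=\alpha$ has a solution with $\int|u|^2e^{-\varphi}(1+|w|^2)^{-2}\le\int|\alpha|^2e^{-\varphi}$.
\end{fact}

\section{LRA Runtime Lower Bounds}

We first identify what an algorithm has to exclude. LRA is hard whenever a polynomial curve follows the graph of $f$ for a while and later leaves it. The proof combines the low rank plus sparse idea of \cite{SSWZ} with the polynomial encoding of \cite{ARW}.

\begin{theorem}\label{thm:hard}
Fix $\delta>0$. Suppose that for each large $n$ we are given real polynomials $X,Y$ of degree $O(1)$ with $X([0,\delta]\cup\{1\})\subset I$ and
\[
\theta:=|f(X(1))-Y(1)|\ge n^{-O(1)},\qquad |f(X(t))-Y(t)|\le\theta n^{-3}\quad(0\le t\le\delta).
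\]
Under Assumption \ref{ass:ov}, finding a rank $k$ matrix $L$ with $\|A-L\|\le n\cdot\OPT+\theta/n$ requires $n^{2-o(1)}$ time, even for $r,k\le\exp((\log\log n)^4)$.
\end{theorem}

\begin{proof}
Split each vector of an Orthogonal Vectors instance into $m=\lceil(\log\log n)^2\rceil$ blocks of length $w=\lceil c\log n/m\rceil$. Fix a prime $p=\Theta(\log^2n)$. Encode the $i$-th block of $a$ as the values at $1,\dots,w$ of a polynomial $a_i\in\mathbb F_p[z]$ of degree less than $w$. Since $p>m$, the vectors $a,b$ are orthogonal exactly when $\pi_{ab}=\sum_ia_ib_i$ vanishes at $1,\dots,w$.

Enumerate the polynomials $\pi$ of degree less than $2w$ that vanish at these points. There are at most $p^{2w}=n^{o(1)}$ of them. For each, define
\[
N_{ab}=\frac1p\sum_{z\in\mathbb F_p}\sum_{v\in\mathbb F_p^m}\mathbf 1\big[(a_i(z))_i=v\big]\cdot\mathbf 1\Big[\sum_iv_ib_i(z)=\pi(z)\Big].
\]
This is an explicit factorization with inner dimension $p^{m+1}=\exp(O((\log\log n)^3))$. We have $N_{ab}=1$ if $\pi_{ab}=\pi$, and $0\le N_{ab}\le2w/p\le\delta$ otherwise. The entrywise polynomials $X(N)$ and $Y(N)$ have explicit factorizations with inner dimensions of the same form, say $r$ and $k-1$. Run LRA on $A=f(X(N))$, and test in $n^{1+o(1)}$ time whether $\|L-Y(N)\|\ge\theta/2$.

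If no entry of $N$ is $1$, then $\|A-Y(N)\|\le\theta/n^2$, so $\|L-Y(N)\|\le3\theta/n$. If exactly one row of $N$ contains a $1$, then still $\OPT\le\theta/n^2$, and now $\|L-Y(N)\|\ge\theta-2\theta/n$. The same holds if that row is repeated. To isolate a row, keep each row with probability $2^{-j}$ and pad with copies of a kept row. Try every $j\le\lceil\log_2n\rceil$ independently $O(\log n)$ times, and take the majority of $O(\log n)$ runs of each test. With high probability, some test succeeds if and only if an orthogonal pair exists. We made $n^{o(1)}$ calls to LRA.
\end{proof}

Call $f$ \emph{piecewise analytic} if it is continuous and $I$ splits into finitely many closed intervals, on each of which $f$ agrees with an analytic function. A \emph{breakpoint} is a division point at which the two adjacent analytic functions are not identical.

\begin{corollary}\label{cor:hard}
Under Assumption \ref{ass:ov}, $(\epsilon,\eta)$-LRA with $\eta=n^{-O(1)}$ and $r,k\le\exp((\log\log n)^4)$ requires $n^{2-o(1)}$ time for (a) every piecewise analytic $f$ with a breakpoint; (b) $x^{p/q}$ on $[1,2]$, for odd $p>0$ and even $q>0$; (c) $e^x$ on $[-4\log n,0]$.
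\end{corollary}

\section{LRA Algorithms from Polynomial Certificates}

\begin{theorem}[Main theorem]\label{thm:main}
Let $f$ be analytic and transcendental on $I$.
\begin{enumerate}
\item If $r,k=O(\log n)$ and $\eta=n^{-O(1)}$, then $(\epsilon,\eta)$-LRA can be solved in time $n^{1+o(1)}\epsilon^{-O(1)}$.
\item If $f$ has finite type, there is a $c>0$ such that, for all $r,k,\eta$, it can be solved in time $n\,\epsilon^{-O(1)}(r+k)^{O(\ell^{1-c})}$.
\end{enumerate}
\end{theorem}

By rescaling we assume $|f|\le1$ on $I$. An affine change of $x$ costs one extra dimension in $U$ and $V$.

\begin{definition}
Let $K\ge1$. A real polynomial $S(x,y)$ is a \emph{$(K,\xi)$-certificate} for $f$ if, for all $x\in I$ and $y\in\R$,
\[
S(x,y)\ge(y-f(x))^2,\qquad\text{and}\qquad S(x,y)\le K(y-f(x))^2+\xi\ \text{ when }|y-f(x)|\le1/K .
\]
\end{definition}

\subsection{From Certificates to Low Rank Approximation}

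\begin{theorem}\label{thm:alg}
Suppose $f$ has a $(K,e^{-10\ell})$-certificate of degree at most $q_1$ in $x$ and at most $q_2$ in $y$, where $q_2\ge2$ is even. Then Algorithm \ref{alg} solves $(\epsilon,\eta)$-LRA in time
\[
n\binom{r+q_1}{q_1}\binom{k+q_2}{q_2}\poly\big(r,k,q_1,q_2,K,n^{1/q_2},\ell,1/\epsilon\big).
\]
\end{theorem}

Let $\xi=e^{-10\ell}$. For a matrix $E$, write $E_i$ for its $i$-th row and $E^j$ for its $j$-th column.

\begin{lemma}\label{lem:rows}
Let $L$ be a factored matrix of rank at most $k$, and let $E=A-L$. Within the time above, we can compute random numbers $\rho_1,\dots,\rho_n>0$ such that $\rho_i\ge\|E_i\|^2$ for all $i$ with probability at least $1-e^{-\ell}$, and
\[
\E\sum_i\rho_i\le K'\|E\|^2+(\eta/100)^2,\qquad K'=O(K^2n^{2/q_2}\ell^3).
\]
\end{lemma}

\begin{proof}
For a set $J$ of columns, let
\[
M_i(J)=\min\Big\{\sum_{j\in J}S\big((UV)_{ij},L_{ij}\big),\ \ 2+2\Big(\sum_{j\in J}L_{ij}^{q_2}\Big)^{2/q_2}\Big\}.
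\]
Expanding in monomials writes each summand as an inner product of a vector depending on $i$ and a vector depending on $j$, of dimension at most $\binom{r+q_1}{q_1}\binom{k+q_2}{q_2}$. So we can compute $M_i(J)$ for all $i$ in the allowed time.

Both terms of the minimum are at least $\mu:=\max_{j\in J}E_{ij}^2$. If $\mu\le K^{-2}$, the first term is at most $K\sum_JE_{ij}^2+n\xi$. Otherwise, the second is at most $2+4n^{2/q_2}(1+\mu)\le10K^2n^{2/q_2}\mu$. Hence
\begin{equation}\label{eq:M}
\max_{j\in J}E_{ij}^2\le M_i(J)\le10K^2n^{2/q_2}\sum_{j\in J}E_{ij}^2+n\xi .
\end{equation}

We now subsample at geometric rates, as in \cite{IW}. Let $h=\lfloor\log_2n\rfloor+1$ and $\nu=\lceil2\ell\rceil$. For $0\le t<h$ and $1\le b\le\nu$, let $J_{tb}$ contain each column independently with probability $2^{-t}$. Put $\rho_i=\xi+h\sum_{t,b}2^tM_i(J_{tb})$.

By \eqref{eq:M}, $\E\sum_i\rho_i\le K'\|E\|^2+O(h\nu n^3\xi)$, as required. Next, let $e_1\ge e_2\ge\cdots$ be the squared entries of $E_i$. Since $\|E_i\|^2\le\sum_{t<h}2^te_{2^t}$, some $t$ has $h2^te_{2^t}\ge\|E_i\|^2$. With probability at least $1-e^{-\nu}$, some $J_{tb}$ contains one of the $2^t$ largest entries, and then $\rho_i\ge\|E_i\|^2$. Take a union bound over $i$.
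\end{proof}

\begin{algorithm}[t]
\caption{Certificate LRA}\label{alg}
\begin{algorithmic}[1]
\Require $U$, $V$, $k$, $\epsilon$, $\eta$ and a certificate $S$
\Ensure a rank $k$ approximation $L$ of $A=f(UV)$
\State Set $L=0$, $\gamma=\epsilon/200$, $s_1=\lceil kK'/\gamma^2\rceil$, $s_2=\lceil(s_1+k)/\gamma^2\rceil$.
\For{$O(\ell)$ rounds}
\State Compute the estimates $\rho_i$ of Lemma \ref{lem:rows} for $E=A-L$.
\State Sample $s_1$ rows of $A$ independently, with probabilities proportional to $\rho_i$.
\State Let the rows of $Q$ be an orthonormal basis for the span of these rows and the rows of $L$.
\State Sample $s_2$ columns $j$ independently, with probabilities $p_j$ proportional to $\|Q^j\|^2$.
\State Set $Z=LQ^\top+\frac1{s_2}\sum_{\text{sampled }j}E^j(Q^j)^\top/p_j$, and replace $L$ by $[Z]_kQ$.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
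The running time is immediate. For the error we follow \cite{FKV,DRVW}. Consider a round in which $\rho_i\ge\|E_i\|^2$ for all $i$.

Let the columns of $G$ be the top $k$ left singular vectors of $A$. The sampled rows give an unbiased estimate $H$ of $G^\top A=G^\top L+\sum_iG_i^\top E_i$, whose rows lie in the row space of $Q$. It satisfies $\E\|H-G^\top A\|^2\le(k/s_1)\sum_i\rho_i$. Since $[AQ^\top]_kQ$ is the best rank $k$ approximation in that row space,
\[
\|A-[AQ^\top]_kQ\|\le\|A-GH\|\le\OPT+\|H-G^\top A\|.
\]
Similarly, $\E\|Z-AQ^\top\|^2\le\frac{s_1+k}{s_2}\|E\|^2\le\gamma^2\|E\|^2$. The triangle inequality gives $\|AQ^\top-[Z]_k\|\le\|AQ^\top-[AQ^\top]_k\|+2\|Z-AQ^\top\|$. By the Pythagorean theorem,
\[
\|A-[Z]_kQ\|\le\OPT+\|H-G^\top A\|+2\|Z-AQ^\top\|.
\]
Let $\delta_t$ be the expectation of $\|A-L\|-\OPT\ge0$ after $t$ rounds, counted as zero if some row estimate has failed. Then $\delta_0\le n$ and $\delta_{t+1}\le3\gamma(\OPT+\delta_t)+\eta/100$. After $O(\ell)$ rounds, $\delta_t\le(\epsilon\,\OPT+\eta)/50$. Markov's inequality and a union bound over the rounds finish the proof.
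\end{proof}

\subsection{A Separation Theorem for Transcendental Graphs}

Let $f$ be transcendental and analytic on $I=[-1,1]$. Let $g(x)=\log|x+\sqrt{x^2-1}|\ge0$ be the Green function of $\C\setminus I$. It is subharmonic on $\C$, and $g(x)\le\log^+|x|+\log3$. Fix $s>0$ and consider the nested ellipses $\Omega_j=\{g<js\}$. Taking $s$ small and rescaling $f$, we may assume that $f$ is holomorphic near $\overline\Omega_7$ and $|f|\le1$ there. Below, $c,C>0$ denote constants depending only on $f$ and $s$. Define the tube
\[
\cT=\{(x,y)\in\C^2:\ x\in\Omega_1,\ |y-f(x)|<e^{-T}\}.
\]
The size of $W_\cT$ away from $\cT$ is the accuracy that polynomial approximation on $\cT$ gains per unit of degree. Polynomials in $x$ alone gain only a constant. We show that using $y$ makes the gain arbitrarily large.

\begin{theorem}\label{thm:sep}
There is a constant $C_0\ge1$ such that for all sufficiently large $\lambda$, if $T=\Phi(\lceil C_0\lambda\rceil)^{10}$, then $W_\cT(x,y)\ge\lambda$ for all $x\notin\Omega_5$ and all $y\in\C$.
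\end{theorem}

If this fails, the disc formula gives an analytic disc with few poles and boundary in the tube. We show that the disc stays close to the graph over most of an annulus. A polynomial with many zeros on the graph then grows too fast on the disc.

\begin{proof}
The constants $c,C$ will not depend on $C_0$ or $\lambda$. Set
\[
d=\lceil C_0\lambda\rceil,\quad M=\Phi(d)\ge d^2,\quad\sigma=\lfloor M^2\rfloor,\quad a=\sigma^3,\quad D=\sigma^4 ,
\]
so that $T\ge\sigma D$.

\medskip\noindent\emph{Step 1: two auxiliary polynomials.}
By the Schwarz lemma, a function that is holomorphic near $\overline\Omega_2$ and vanishes to order $N$ at $0$ has supremum on $\Omega_1$ at most $e^{-cN}$ times its supremum on $\Omega_2$.

By counting coefficients, choose $Q\ne0$ of degree at most $d$ such that $h(x)=Q(x,f(x))$ vanishes to order at least $d^2/2$ at $0$. By transcendence $h\not\equiv0$, so we can normalize $\sup_{\Omega_1}|h|=1/2$. Then $\|Q\|_1\le e^M$. Therefore, for $x\in\Omega_5$,
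\begin{equation}\label{eq:Q}
|h(x)|\le e^{2M},\qquad\text{and}\qquad|Q(x,y)-h(x)|\le\tfrac12\ \text{ if }|y-f(x)|\le e^{-3M}.
\end{equation}
In particular $|Q|\le1$ on $\cT$. Let $\cA=\Omega_5\setminus\overline\Omega_1$, and fix a compact neighborhood $\cA'\subset\cA$ of $\partial\Omega_2$. At some point of $\partial\Omega_2$ we have $\log|h|\ge cd^2$. The sub-mean value inequality then gives, for area measure,
\begin{equation}\label{eq:large}
\int_{\cA'}\log^+|h|\ge cd^2 .
\end{equation}

Next choose $P$ with $\|P\|_1=1$, of degree at most $D$ in $x$ and at most $\sigma$ in $y$, such that $P(x,f(x))$ vanishes to order at least $\sigma D$ at $0$. On $\cT$ we have $|P|\le C^D(e^{-c\sigma D}+e^{-T})$. So $|P|\le e^{-c_1\sigma D}$ on $\cT$, for a constant $c_1>0$.

\medskip\noindent\emph{Step 2: a disc that comes close to the graph.}
Suppose the theorem fails. Fact \ref{fact:disc} gives $(X,Y,\Theta)$ with $X(0)\notin\Omega_5$ and $\Lambda(0)<\lambda$, where $\Lambda=-\log|\Theta|\ge0$. For any polynomial $F$, the maximum principle for $\Theta^{\deg F}F(X,Y)$ gives
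\begin{equation}\label{eq:BW}
|F(X,Y)|\le e^{\Lambda\deg F}\sup_\cT|F|\qquad\text{on }\Delta .
\end{equation}
In particular $|Y|\le2e^\Lambda$ and $g(X)\le\Lambda+C$. Define the open set
\[
\mathcal Z=\{\zeta\in\Delta:\ X(\zeta)\in\cA,\ \Lambda(\zeta)<10\lambda,\ |Y(\zeta)-f(X(\zeta))|<e^{-a}\}.
\]
We claim that $X(\mathcal Z)$ meets every level curve $\{g=b\}$ with $2s\le b\le3s$.

Suppose it misses one. Work on $\mathcal G=\{\zeta\in\Delta:\Lambda<10\lambda\}$, where $X,Y$ are holomorphic and $\Lambda$ is harmonic. Where $g(X)<6s$, the function
\[
v=\frac{5\lambda}T\log\frac{|Y-f(X)|}{3e^{10\lambda}}\le0
\]
is subharmonic. Where $g(X)=b$, our supposition gives $v\ge-5\lambda(a+10\lambda+2)/T>-s\ge g(X)-4s$. Where $g(X)=5s$, we have $v<g(X)-4s$. So the function
\[
u=\begin{cases}v&g(X)\le b,\\ \max\{v,\ g(X)-4s\}&b<g(X)<5s,\\ g(X)-4s&g(X)\ge5s\end{cases}
\]
is subharmonic on $\mathcal G$. On $\partial\Delta$ we have $u-2\Lambda\le-5\lambda$. On $\{\Lambda=10\lambda\}$ we have $u-2\Lambda\le11\lambda-20\lambda$. But $u(0)-2\Lambda(0)\ge-2\lambda$. This contradicts the maximum principle and proves the claim.

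Use $g$ and its conjugate angle as coordinates on $\cA$. By compactness, finitely many coordinate boxes inside the open set $X(\mathcal Z)$ have $g$-ranges covering $[2s,3s]$. Hence there is a probability density $\psi$ on $X(\mathcal Z)$ under which $g$ is uniform on $[2s,3s]$. Since $g$ is Lipschitz on $\cA$, every disc of radius $t$ has $\psi$-mass at most $Ct$. It follows that
\begin{equation}\label{eq:pot}
\int\psi(x)\log|x-z|\,dx\ge\log(1+|z|)-C\qquad\text{for all }z\in\C .
\end{equation}

\medskip\noindent\emph{Step 3: Brownian motion.}
Let $x_t$ be a planar Brownian motion with initial density $\psi$, and let $\tau$ be its exit time from $\cA$. Choose $\zeta_0\in\mathcal Z$ measurably with $X(\zeta_0)=x_0$. Since $X(\partial\Delta)\subset\Omega_1$, the map $X$ is a finite branched covering over a neighborhood of $\overline\cA$. Almost surely the path avoids any given countable set, so it lifts uniquely to a path $\zeta_t$ in $\Delta$. Put $y_t=Y(\zeta_t)$ and $\Lambda_t=\Lambda(\zeta_t)$.

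Write $P(x,y)=p(x)\prod_i(y-w_i(x))$, with at most $\sigma$ roots counted with multiplicity. Continue the roots along the path to obtain $w_{i,t}$.

We use two standard facts. A function that is locally harmonic (superharmonic) in $x$, continued along the path, gives a local martingale (supermartingale). A nonnegative local supermartingale with initial mean $\mu$ reaches a level $b$ with probability at most $\mu/b$.

In particular, $\Lambda_t$ is a nonnegative local martingale with $\Lambda_0<10\lambda$. So, except with probability $C\lambda/\sigma\le C/M$,
\begin{equation}\label{eq:good}
\Lambda_t\le c_1\sigma/4
\end{equation}
for all $t\le\tau$. While \eqref{eq:good} holds, \eqref{eq:BW} gives
\[
|y_t|\le R:=2e^{c_1\sigma/4},\qquad\log|P(x_t,y_t)|\le-c_1\sigma D/2 .
\]

\medskip\noindent\emph{Step 4: one root follows $y_t$ the whole time.}
In this step, stop at $\tau$ or when \eqref{eq:good} first fails. Let
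\[
m(x)=\log|p(x)|+\sum_i\log^+|w_i(x)|
\]
be the logarithmic Mahler measure of $P(x,\cdot)$. It is at most $C_1D$ on $\overline\Omega_5$, for a constant $C_1$.

Some coefficient $p_j(x)$ of $P(x,\cdot)$ has $\|p_j\|_1\ge1/(\sigma+1)$, and $|p_j(x)|\le2^\sigma e^{m(x)}$. Applying \eqref{eq:pot} to each root of $p_j$ gives $\E\log|p_j(x_0)|\ge\log\|p_j\|_1-CD$. Hence $\E\,m(x_0)\ge-CD$.

Measure the closeness of root $i$ to $y_t$ by
\[
\delta_{i,t}=\log\frac{2R\max(1,|w_{i,t}|)}{|y_t-w_{i,t}|}\ge0 .
\]
\emph{Mark} root $i$ permanently at the first time $\delta_{i,t}\le a$. Define
\[
N_t=C_1D-m(x_t)+\sum_{i\text{ marked}}\delta_{i,t}+a\cdot\#\{i\text{ unmarked}\}.
\]
This process is continuous and nonnegative, and $\E N_0\le CD+\sigma a\le CD$. Between markings it equals a constant plus
\[
-\log|p(x_t)|-\sum_{i\text{ marked}}\log|y_t-w_{i,t}|-\sum_{i\text{ unmarked}}\log^+|w_{i,t}|,
\]
which is locally superharmonic. So $N_t$ is a local supermartingale. If all roots are marked at time $t$, then $N_t\ge-\log|P(x_t,y_t)|\ge c_1\sigma D/2$. This happens with probability at most $C/\sigma$.

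Now $\log R=O(\sigma)$ and $a=\sigma^3$. So $\delta_{i,t}>a$ implies first $|w_{i,t}|\le2R$ and then $|y_t-w_{i,t}|\le4R^2e^{-a}$. Combining this with Step 3, except with probability $C/M$ there is one root $i$ with
\begin{equation}\label{eq:shadow}
|w_{i,t}|\le2R\quad\text{and}\quad|y_t-w_{i,t}|\le\tfrac12e^{-a/2}\qquad\text{for all }t\le\tau .
\end{equation}

\medskip\noindent\emph{Step 5: roots rarely leave the graph.}
Call a root $w$ over $x$ \emph{near} if $|w-f(x)|\le e^{-a/2}$, and \emph{far} if $|w-f(x)|\ge e^{-4M}$. Let $\vartheta$ be an independent uniform time in $[0,1]$. Let $\mathcal F$ be the event that $\vartheta<\tau$ and some root is near at time $0$, far at time $\vartheta$, and of modulus at most $2R$ in between. We claim that $\Pr(\mathcal F)\le C/\sigma$.

Brownian motion killed on leaving $\cA$ is reversible with respect to area. Therefore
\[
\Pr(\mathcal F)=\int_\cA\E_x\Big[\int_0^1\psi(x_t)\mathbf 1_{\mathcal F'_t}\,dt\Big]dx .
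\]
Here $\E_x$ refers to the motion started at $x$. The event $\mathcal F'_t$ is that $t<\tau$ and some root is far at time $0$, near at time $t$, and of modulus at most $2R$ in between.

For a root that starts far, $\log(3R/|w_{i,t}-f(x_t)|)$ is a nonnegative local martingale until $|w_{i,t}|$ exceeds $2R$. It starts below $C\sigma$, and it must reach $a/2$ for the root to become near. Let $\tau'$ be the first time that one of these stopped processes reaches $a/2$. A union bound over the roots gives $\Pr_x(\tau'<\tau)\le C\sigma^2/a=C/\sigma$.

On $\mathcal F'_t$ we have $\tau'\le t$. By the strong Markov property, the inner expectation is at most
\[
\frac C\sigma\,\sup_{z\in\cA}\E_z\int_0^\tau\psi(x_t)\,dt .
\]
The Green function of $\cA$ is at most $C\log(C/|x-z|)$, so the supremum is at most $C$ by \eqref{eq:pot}. This proves the claim.

\medskip\noindent\emph{Step 6: the contradiction.}
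The root in \eqref{eq:shadow} starts near, because $\zeta_0\in\mathcal Z$. If $\vartheta<\tau$ and $|y_\vartheta-f(x_\vartheta)|>e^{-3M}$, it is far at time $\vartheta$. So, by Steps 4 and 5, outside an event of probability $C/M$, $\vartheta<\tau$ implies $|y_\vartheta-f(x_\vartheta)|\le e^{-3M}$. In that case \eqref{eq:Q} and \eqref{eq:BW} give $\log^+|h(x_\vartheta)|\le d\Lambda_\vartheta+1$. On the exceptional event we use $\log^+|h|\le2M$. Hence
\[
\E\big[\log^+|h(x_\vartheta)|\,;\ \vartheta<\tau\big]\le10\lambda d+C .
\]
On the other hand, the heat kernel of the connected domain $\cA$ is bounded below for times in $[1/2,1]$, starting points in $\{2s\le g\le3s\}$ and endpoints in $\cA'$. By \eqref{eq:large}, the same expectation is at least $cd^2\ge cC_0\lambda d$. This is a contradiction if $C_0$ is large enough.
\end{proof}

\subsection{Certificates for Transcendental Functions}

\begin{lemma}\label{lem:cert}
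With $\lambda$ and $T$ as in Theorem \ref{thm:sep}, for every integer $q\ge1$ the function $f$ has a $(2e^T,\,Ce^{4T-2q\lambda})$-certificate of degree at most $2q+4$.
\end{lemma}

\begin{proof}
For $z\in\partial\Omega_7$, let $P_z(x,y)$ be the least squares approximation to $1/(z-x)$ in $L^2(\cT)$ among polynomials of degree at most $q+1$. It depends continuously on $z$. We bound its error by the usual $\bar\partial$ proof of the Bernstein--Walsh theorem.

Fix a smooth $\chi(x)$ supported in $\Omega_6$ and equal to $1$ near $\overline\Omega_5$. Apply Fact \ref{fact:hor} with $\alpha=\bar\partial\chi/(z-x)$ and $\varphi=2qW_\cT+2\log(1+|w|^2)$, where $w=(x,y)$. By Theorem \ref{thm:sep}, $W_\cT\ge\lambda$ on the support of $\alpha$. So the solution $u$ satisfies
\[
\int|u|^2e^{-2qW_\cT}(1+|w|^2)^{-4}\le Ce^{-2q\lambda}.
\]
The function $\chi/(z-x)-u$ is entire. Since $W_\cT\le\log^+|w|+O(1)$, it is square integrable against $(1+|w|^2)^{-q-4}$. It is therefore a polynomial of degree at most $q+1$.

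On $\cT$ we have $\chi=1$ and $W_\cT=0$, so the least squares error is at most $Ce^{-q\lambda}$. Put $e_z=1-(z-x)P_z$. If $x\in I$ and $|y-f(x)|\le e^{-T}/2$, then $\cT$ contains a ball of radius $ce^{-T}$ about $(x,y)$. At such points the mean value inequality gives
\begin{equation}\label{eq:ez}
|e_z(x,y)|\le Ce^{2T-q\lambda}.
\end{equation}

Let $F=\frac1{2\pi i}\oint_{\partial\Omega_7}f(z)P_z\,dz$. For $x\in I$ and \emph{every} $y$, Cauchy's formula and the Cauchy--Schwarz inequality give
\[
|f(x)-F(x,y)|^2=\Big|\frac1{2\pi i}\oint\frac{f(z)e_z(x,y)}{z-x}\,dz\Big|^2\le G(x,y):=C\oint|e_z(x,y)|^2\,|dz| .
\]
For real $x,y$, the function $S=2|y-F|^2+2G$ is a real polynomial of degree at most $2q+4$. It satisfies $(y-f(x))^2\le S\le4(y-f(x))^2+6G$. Now apply \eqref{eq:ez}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\lambda$ be the largest integer with $T=\Phi(\lceil C_0\lambda\rceil)^{10}\le\sqrt\ell$, and let $q=\lceil6\ell/\lambda\rceil$. Lemma \ref{lem:cert} gives a $(2e^{\sqrt\ell},e^{-10\ell})$-certificate. Apply Theorem \ref{thm:alg} with $q_1=q_2=2q+4$. Since $n^{1/q_2}\le e^\lambda\le e^{\sqrt\ell}$, the running time is
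\[
n\,\epsilon^{-O(1)}e^{O(\sqrt\ell)}\poly(r,k)\binom{r+2q+4}{2q+4}\binom{k+2q+4}{2q+4}.
\]
In all cases $\lambda\to\infty$ as $\ell\to\infty$. In case (1) this gives $q=o(\log n)$, so both binomial coefficients are $n^{o(1)}$. In case (2), $\Phi(d)=O(d^t)$ gives $\lambda=\Omega(\ell^{c})$ with $c=1/(20t)$, so $q=O(\ell^{1-c})$.
\end{proof}

\subsection{The Exponential, and Two Dichotomies}

For the exponential, Hermite interpolation gives an explicit certificate.

\begin{theorem}\label{thm:exp}
Let the entries of $UV$ lie in $[-B,B]$, where $B\ge1$ and $r\ge2$, and let $\eta=n^{-O(1)}$. If $(B+\log k)\log r=o(\log n)$, then $(\epsilon,\eta)$-LRA of $\exp(UV)$ can be solved in time $n^{1+o(1)}\epsilon^{-O(1)}$.
\end{theorem}

For constant $B$ and $k$, this allows every dimension $r=n^{o(1)}$. For $r,k\le\exp((\log\log n)^4)$, it allows $B=o(\log n/(\log\log n)^4)$, while $B=4\log n$ is hard by Corollary \ref{cor:hard}(c).

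\begin{corollary}\label{cor:dich}
Consider $(\epsilon,\eta)$-LRA with constant $\epsilon$, $\eta=n^{-O(1)}$ and $r,k\le\exp((\log\log n)^4)$.
\begin{enumerate}
\item Let $f$ be piecewise analytic, with at least one piece of finite type. If $f$ has no breakpoint, the problem takes $n^{1+o(1)}$ time.
\item Let $f(x)=x^\alpha$ on $[1,2]$, where $\alpha>0$ is not a Liouville number. If $\alpha$ is not a rational with even reduced denominator, the problem takes $n^{1+o(1)}$ time.
\end{enumerate}
In the remaining cases of (1) and (2), it requires $n^{2-o(1)}$ time under Assumption \ref{ass:ov}.
\end{corollary}

\appendix
\section{Deferred Lower Bound Proofs}

\begin{proof}[Proof of Corollary \ref{cor:hard}]
We apply Theorem \ref{thm:hard} in each case.

(a) Let $f_-$ and $f_+$ be the analytic pieces to the left and right of the breakpoint $x_0$. Let $f_+-f_-$ vanish to order exactly $j$ at $x_0$. Put $\beta=n^{-4}$, $\delta=1/4$ and $X(t)=x_0+\beta(2t-1)$. Let $Y(t)$ be the degree $j$ Taylor polynomial of $f_-$ at $x_0$, evaluated at $X(t)$. The error on $[0,\delta]$ is $O(\beta^{j+1})$, and $\theta=\Theta(\beta^j)$.

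(b) Fix a rational $t_0>1$ with $t_0^q<2$. Put $X(t)=(t_0(1-2t))^q$ and $Y(t)=(t_0(1-2t))^p$. For small $t$ we have $X(t)\in[1,2]$ and $f(X(t))=Y(t)$. At $t=1$ we have $X=t_0^q$ and $\theta=2t_0^p$.

(c) Put $X(t)=4(t-1)\log n$, $Y=0$ and $\delta=1/4$. Then $\theta=1$.
\end{proof}

\section{Deferred Upper Bound Proofs}

\begin{proof}[Proof of Proposition \ref{prop:type}]
The argument is standard; compare \cite{Bin}. Let $P\neq0$ have degree at most $d$, and put $h(x)=P(x,f(x))$. Include $x$ as a coordinate of the system, which then has some dimension $m$ and no singular points. Gabrielov \cite{Gab} proved that on a nonsingular trajectory of a fixed polynomial vector field in $\C^m$, a polynomial of degree $d$ either vanishes identically or has zeros of order at most $\nu=O(d^{2m})$. So the linear map $P\mapsto(h(0),\dots,h^{(\nu)}(0))$ is injective.

The entries of its matrix are iterated Lie derivatives of monomials, evaluated at $z(0)$. They are rational, with absolute values and a common denominator bounded by $e^{\poly(d)}$. Cramer's rule gives $\|P\|_1\le e^{\poly(d)}\max_{j\le\nu}|h^{(j)}(0)|$. By Cauchy's estimates, the maximum of $|h|$ on a fixed disc about $0$ is at least $e^{-\poly(d)}\|P\|_1$. Also $|h|\le C^d\|P\|_1$ on a fixed domain containing this disc and $I$. The two-constants theorem now gives $\max_I|h|\ge e^{-\poly(d)}\|P\|_1$.

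For $x^\alpha$, substitute $x=e^u$. Then $h$ is a combination of the functions $e^{(i+j\alpha)u}$ with $i+j\le d$. Their frequencies are $d^{-O(1)}$-separated, since $\alpha$ is irrational and not Liouville. The map from the coefficients to the first $\binom{d+2}2$ derivatives at $u=0$, starting with order zero, is a Vandermonde matrix whose inverse has norm $e^{\poly(d)}$. We conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Subtract $B$ from every entry of $UV$, which rescales $A$ by $e^{-B}=n^{-o(1)}$. After doubling $B$, we may assume $I=[-B,0]$. Here $C$ denotes absolute constants.

Take integers $D\ge B$ and $m\ge1$, and put $N=(m+1)D$. Let $H(t)=H_{x,y}(t)$ be the polynomial in $t$ of degree less than $N$ with
\[
H^{(j)}(b)=x^jy^b\qquad(0\le b\le m,\ 0\le j<D).
\]
Define
\[
S(x,y)=\int_0^1\big(H'(t)-xH(t)\big)^2dt .
\]
It has degree at most $2D$ in $x$ and at most $2m$ in $y$. Since $H(0)=1$ and $H(1)=y$, we have $y-e^x=\int_0^1e^{x(1-t)}(H'-xH)\,dt$. So $S\ge(y-e^x)^2$ for all $x\le0$ and all real $y$.

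For the upper bound, let $\omega(t)=\prod_{b=0}^m(t-b)$ and $\omega_b(t)=\omega(t)/(t-b)$. For complex $|t|\le2$, both are at most $(m+2)!$ in modulus. When $y=e^x$, the polynomial $H$ is the Hermite interpolant of $e^{tx}$. The Hermite--Genocchi error formula gives
\[
|H_{x,e^x}(t)-e^{tx}|\le((m+2)!)^D\,\frac{B^Ne^{2B}}{N!}\le(CB/D)^N .
\]

The coefficient of $x^jy^b$ in $H$ is $\omega_b(t)^D(t-b)^j/j!$ times the Taylor polynomial of $\omega_b^{-D}$ at $b$ of degree $D-1-j$. On the circle $|t-b|=1/2$ we have $|\omega_b|\ge2^{-m}b!\,(m-b)!\ge4^{-m}m!$. By Cauchy's estimates, the coefficient is therefore at most $C^N/j!$ for $|t|\le2$. Since $B\le D$, it follows that $|H_{x,y}(t)-H_{x,e^x}(t)|\le C^N|y-e^x|$ for $|y|\le2$. Cauchy's estimates give the same two bounds for derivatives on $[0,1]$. So $S$ is a $(C^N,(CB/D)^{2N})$-certificate.

Finally, let $\beta=B+\log(k+1)$ and $\kappa=(\ell/(\beta\log r))^{1/3}$. By hypothesis $\kappa\to\infty$. Choose $D=\lceil\kappa\beta\rceil$ and $m=\lceil10\ell/(D\log\kappa)\rceil$. Then $(CB/D)^{2N}\le\kappa^{-N}\le e^{-10\ell}$ and $m\to\infty$. Each of $N$, $D\log(r+1)$ and $m\log(k+1)$ is $o(\ell)$. Theorem \ref{thm:alg} gives the stated time.
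\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dich}]
The lower bounds are Corollary \ref{cor:hard}(a) and (b). In (1), a function without breakpoints is analytic on $I$, and finite type on a subinterval implies finite type on $I$. So Theorem \ref{thm:main} applies. It also applies in (2) for irrational $\alpha$, by Proposition \ref{prop:type}.

It remains to treat $\alpha=p/q$ with $q$ odd. Then $f^q$ is a polynomial, $f$ is bounded below by a positive constant, and $1+u+\dots+u^{q-1}$ has a positive minimum on $\R$. Hence $|y^q-f(x)^q|\ge c|y-f(x)|$ for all real $y$. So $C(y^q-f(x)^q)^2$ is an $(O(1),0)$-certificate of constant degree. Apply Theorem \ref{thm:alg} with $q_1=O(1)$ and $q_2=2\lceil\sqrt\ell\rceil$.
\end{proof}

\end{document}
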